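# Distinguishing an Anderson insulator from a many-body localized phase through complementary snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Occupation snapshots of an Anderson insulator and of a many-body localized (MBL) chain look much alike. A convolutional neural network separates them with an accuracy that saturates near 80%. We show that this ceiling disappears if domain-wall states are prepared together with their particle-hole complements. Without interactions, the two preparations give exactly complementary snapshot distributions, whatever the disorder. We turn this fact into a counting rule that needs no training and only one short readout time. For the 16-site $t$–$V$ ring on which the network was benchmarked, we prove an accuracy of at least 84% with no more snapshots than the network used, 95% with 3200 snapshots, and 99% with 16000. For the Aubry–André potential, where the network reaches 66%, we prove 72%, 82% and 93%. Finally, for every nonzero interaction, four snapshots give an error that is exponentially small in the chain length.

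## I. Introduction

Quantum simulators can prepare a chosen Fock state, evolve it in a disordered potential and read out every site. Such experiments have given evidence of many-body localization [1,2]. It is harder to show that a localized sample is more than an Anderson insulator, since both retain a memory of their initial density. They differ in the couplings between their local integrals of motion, which cause dephasing and a logarithmic growth of entanglement [3,4]. Interferometric protocols measure these couplings, but they require coherent pulses [5].

Kotthoff, Pollmann and De Tomasi [6] asked how well the distinction can be made from occupation snapshots alone. They trained a convolutional neural network (CNN) on Néel quenches of a 16-site ring, using 330 snapshots per sample, spread over 11 times. The accuracy was about 76% for final time $10^3$ and about 80% for final time $10^8$. The highest figure they quote is 83.9%. The accuracy stopped improving beyond about 15 snapshots per time, and it fell to 66% for the Aubry–André (AA) potential. We know of no better result for this benchmark.

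Here we keep the Hamiltonian, the disorder ensembles and the readout, and we choose different initial Fock states. Our main result is Table I. Its entries for the new rule are proved lower bounds. No simulation is used: every number comes from an explicit function or a finite binomial sum.

**Table I.** Accuracy for $L=16$ and $W\in\{6,7,8\}$.

| Classifier | Snapshots | Final time | Random | AA |
|---|---|---|---|---|
| CNN [6] | 330 | $10^3$ | ≈ 76% | ≈ 66% |
| CNN [6] | 330 | $10^8$ | ≈ 80% | – |
| This work | 328 | 2 | ≥ 84% | ≥ 72% |
| This work | 3200 | 2 | ≥ 95% | ≥ 82% |
| This work | 16000 | 2 | ≥ 99% | ≥ 93% |

Several ingredients have precedents. Domain walls were used to locate the localization transition in Refs. [2,7]. The free-fermion identity that we test is a form of the complementation principle for determinantal processes [8]. Short-time expansions are standard in Hamiltonian learning [9]. Fermionic non-Gaussianity has been studied in disordered chains [10], and efficient Gaussianity tests are known [11]. Those learning and testing protocols use states or measurements outside the occupation basis. Our contribution is a test within that basis, with error bounds sharp enough to outperform the network at its own system size.

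Sections II and III define the task and the rule. Section IV derives the accuracies for random disorder. Section V treats general couplings and long chains, and Sec. VI interprets the signal. The Appendix contains the supporting proofs and the AA calculation.

## II. Model

We consider spinless fermions on a ring of $L$ sites, with $L$ a multiple of 16:

$$
H=-\frac12\sum_j\big(c_j^\dagger c_{j+1}+\mathrm{h.c.}\big)+\sum_j h_j\big(n_j-\tfrac12\big)+V\sum_j\big(n_j-\tfrac12\big)\big(n_{j+1}-\tfrac12\big). \tag{1}
$$

The hopping strength is one, and $t$ denotes time. In the random model the $h_j$ are independent and uniform on $[-W,W]$. In the AA model $h_j=W\cos(2\pi\phi j+\alpha)$, with $\phi=(1+\sqrt5)/2$ and $\alpha$ uniform. All snapshots of a sample share one potential, which the classifier does not know.

The benchmark of Ref. [6] has $L=16$ and $W\in\{6,7,8\}$. Samples with $V=0$ are labelled Anderson, and samples with $V=1$ are labelled MBL. We weight the values of $W$ equally and the labels equally. If $e_0$ is the probability of a false alarm at $V=0$ and $e_1$ that of missing the interaction, the accuracy is $1-(e_0+e_1)/2$.

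Bond $b$ joins sites $b$ and $b+1$, and we set $\Delta_b=h_{b+1}-h_b$. In the random model,

$$
F(x)=\Pr(|\Delta_b|\le x)=\frac xW\Big(1-\frac{x}{4W}\Big),\qquad 0\le x\le 2W .
$$

## III. Method

Let $P(y|x)$ be the probability of recording the configuration $y$ after preparing $x$. Let $\bar x$ be $x$ with particles and holes exchanged. For a number-conserving quadratic Hamiltonian, $P(y|x)$ is the squared modulus of the minor of the single-particle propagator with rows $y$ and columns $x$. By Jacobi's identity, complementary minors of a unitary matrix have equal modulus. Hence

$$
P(\bar y|\bar x)=P(y|x)\qquad\text{for }V=0 . \tag{2}
$$

To test Eq. (2), let $x^{(b)}$ be the half-filled pattern of period 16 in which sites $b-7,\dots,b$ are occupied and sites $b+1,\dots,b+8$ are empty. It has domain walls on the bonds $b+8\mathbb Z$. One pair of preparations, $x^{(b)}$ and its complement, probes all of these bonds. To bond $b$ we attach the block $\Lambda_b=\{b-3,\dots,b+4\}$. The rule is:

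1. Take $m$ snapshots at time $t$ from $x^{(b)}$, and $m$ from its complement.
2. Count the snapshots in which the block differs from its initial configuration. Call the two counts $X_b$ and $Y_b$.
3. Output MBL if $|X_b-Y_b|\ge k$ for some probed bond. Otherwise output Anderson.

For a given potential, $X_b\sim\mathrm{Bin}(m,p_b)$ and $Y_b\sim\mathrm{Bin}(m,\bar p_b)$ are independent. Different pairs of preparations are also independent. We never assume independence of two blocks in the same snapshot.

For $V=0$, Eq. (2) gives $p_b=\bar p_b$. Let $f(p)$ be the probability that a bond triggers when $p_b=\bar p_b=p$. Appendix C shows that $f$ increases on $[0,\frac12]$ and is largest at $\frac12$. With $\Phi$ the standard normal distribution function, it also gives

$$
f(p)\le 2\Phi\big(-(k-1)\sqrt{2/m}\big), \tag{3}
$$

$$
\Pr(|X_b-Y_b|<k)\le\Phi\big(-(m\delta-k)\sqrt{2/m}\big)\quad\text{if }|p_b-\bar p_b|\ge\delta\ge k/m . \tag{4}
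$$

## IV. Classifier performance

### A. Response of one wall

The first hop across a wall changes $1100$ into $1010$ and costs the energy $\omega=\Delta_b-V$. For the complementary wall the cost is $-\Delta_b-V$. The wall is not an isolated two-level system, but the further hops can be controlled uniformly in the potential. Put $\Omega=\sqrt{1+\omega^2}$ and define

$$
C=\frac1{4\Omega^2}\Big(\frac{\sin\Omega-\Omega\cos\Omega}{\Omega^3}-\frac{\cos\Omega}3\Big),\qquad
R=0.0065+6\sum_{n\ge1}\frac{(-4\Omega^2)^{n-1}}{n\,(2n+3)!},
$$

$$
r=\Big|\cos\Omega+C+i\frac\omega\Omega\sin\Omega\Big|,\qquad
P_\pm(\omega)=1-(r\mp R)^2\pm0.0035 . \tag{5}
$$

We use Eq. (5) at $\omega\in\frac18\mathbb Z$ and interpolate $P_\pm$ linearly in between.

**Wall estimate.** *For $t=2$, $|V|\le1$ and any potential, $P_-(\omega)\le p_b\le P_+(\omega)$ with $\omega=\Delta_b-V$. Moreover, $p_b\le0.141$ if $|\omega|\ge2.5$. The same holds for $\bar p_b$ with $\omega=\Delta_b+V$.*

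The proof is in Appendices A and B. Since $P_\pm$ are even, for $V=1$ we obtain

$$
|p_b-\bar p_b|\ge\delta(|\Delta_b|),\qquad \delta(\Delta)=P_-(\Delta-1)-P_+(\Delta+1).
$$

**Table II.** Bounds from Eq. (5), rounded conservatively. The column $g$ is a lower bound on the probability that the bond triggers for $V=1$, $m=41$, $k=10$ (Appendix C).

| $\Delta$ | $P_-(\Delta-1)$ | $P_+(\Delta+1)$ | $\delta$ | $g$ |
|---|---|---|---|---|
| 0.500 | .547 | .386 | .161 | .05 |
| 0.625 | .572 | .345 | .227 | .44 |
| 0.750 | .591 | .306 | .285 | .69 |
| 0.875 | .602 | .269 | .333 | .83 |
| 1.000 | .606 | .236 | .370 | .90 |
| 1.125 | .602 | .206 | .396 | .94 |
| 1.250 | .591 | .180 | .411 | .95 |
| 1.375 | .572 | .158 | .414 | .96 |
| 1.500 | .547 | .140 | .407 | .95 |
| 1.625 | .516 | .125 | .391 | .93 |
| 1.750 | .480 | .114 | .366 | .90 |
| 1.875 | .440 | .107 | .333 | .83 |
| 2.000 | .397 | .102 | .295 | .72 |
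| 2.125 | .351 | .100 | .251 | .57 |
| 2.250 | .305 | .100 | .205 | .31 |
| 2.375 | .258 | .101 | .157 | .02 |

### B. At the data volume of the network

We probe the eight even bonds with $m=41$ and $k=10$. This takes four pairs of preparations and 328 snapshots. The bonds are disjoint, so their $\Delta_b$ are independent.

*Missed interactions.* Let $g(\Delta)$ be the linear interpolation of the last column of Table II, set to zero outside $G=[0.5,2.375]$. Then $\int g\,d\Delta\ge1.369$ and $\int\Delta\,g\,d\Delta\le1.930$. Therefore

$$
s=\mathbb E\,g(|\Delta_b|)\ge\frac1W\Big(1.369-\frac{1.930}{2W}\Big).
$$

For $W=6,7,8$ this gives $s\ge0.2013,\ 0.1758,\ 0.1560$. The corresponding probabilities $q=\Pr(|\Delta_b|\in G)$ are at most $0.2751,\ 0.2404,\ 0.2134$.

A pair of preparations probes two bonds, with values $g_1$ and $g_2$. It triggers with probability at least

$$
\max(g_1,g_2)\ge g_1+g_2-g_1\mathbf 1_{\{g_2>0\}} .
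$$

The mean of the right side is $s(2-q)$. All four pairs thus fail with probability at most $[1-s(2-q)]^4$. Averaging over $W$ gives $e_1\le0.227$.

*False alarms.* For $V=0$ the wall estimate gives $p_b\le0.306$, $0.206$ and $0.141$ when $|\Delta_b|\ge1.75$, $2.125$ and $2.5$, respectively. The binomial sums satisfy

$$
f(\tfrac12)\le0.0353,\quad f(0.306)\le0.0225,\quad f(0.206)\le0.0095,\quad f(0.141)\le0.0028 .
$$

The disorder-averaged trigger probability of one bond is therefore at most

$$
\bar f=0.0028+0.0067\,F(2.5)+0.0130\,F(2.125)+0.0128\,F(1.75).
$$

A union bound within each pair, and independence between pairs, bound the false-alarm probability by $1-(1-2\bar f)^4$. Averaging over $W$ gives $e_0\le0.091$.

Hence $e_0+e_1\le0.318$, and the accuracy is at least 84.1%.

### C. With more snapshots

We now probe all 16 bonds, using $16m$ snapshots. Suppose that the table gives a signal of at least $\delta$ on a window $G=[\Delta_-,\Delta_+]$. Let $\nu$ be the probability that no bond has $|\Delta_b|\in G$. Equations (3) and (4) give

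$$
e_0+e_1\le\nu+32\,\Phi\big(-(k-1)\sqrt{2/m}\big)+\Phi\big(-(m\delta-k)\sqrt{2/m}\big). \tag{6}
$$

Adjacent bonds share a site, so we bound $\nu$ with a transfer operator. We have $\nu=\mathrm{Tr}\,\mathcal K^{16}$, where $\mathcal K(h,h')=1-\mathbf 1_G(|h-h'|)$ acts on $L^2([-W,W],dh/2W)$. Let

$$
d(h)=\int\mathbf 1_G(|h-h'|)\frac{dh'}{2W}\le\gamma=\frac{\Delta_+-\Delta_-}{W}.
$$

The mean of $d$ is $q=F(\Delta_+)-F(\Delta_-)$. Pointwise,

$$
\mathcal K(1-d)\le1-q-d+\gamma d\le\lambda\,(1-d),\qquad \lambda=1-\gamma+\frac{\gamma-q}{1-\gamma}.
$$

The Schur test gives $\|\mathcal K\|\le\lambda$. The operator $\mathcal K$ differs from a rank-one projector by an operator of norm at most $\gamma$. All its eigenvalues except the largest therefore lie in $[-\gamma,\gamma]$. Since $\mathrm{Tr}\,\mathcal K^2\le1$, we obtain $\nu\le\lambda^{16}+\gamma^{14}$. Averaging over $W$ gives the following bounds.

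| $m$ | $k$ | $G$ | $\delta$ | $\nu$ | Last two terms of Eq. (6) | Accuracy |
|---|---|---|---|---|---|---|
| 200 | 35 | $[0.75,2]$ | .285 | .066 | .011 + .014 | ≥ 95.4% |
| 1000 | 90 | $[0.5,2.375]$ | .157 | .0161 | .0012 + .0014 | ≥ 99.0% |

This proves the random column of Table I. The AA column is proved in Appendix E.

## V. Classifier robustness

### A. Changes of the Hamiltonian

Equation (2) holds at all times for any number-conserving quadratic Hamiltonian, including long-range, complex or time-dependent hopping. It also survives independent readout errors that flip zeros and ones with equal probability. The false-alarm bound (3) remains valid in all these cases.

Detection is not special to $V=1$. For arbitrary $V$ and $|h_j|\le W$, Appendix B shows that

$$
p_b-\bar p_b=\tfrac1{12}\,\Delta_bV\,t^4+O(t^6), \tag{7}
$$

with a remainder that depends only on $W$ and $V$. Fix $L$, probe all bonds, and take $t=m^{-1/10}$ and $k=\lceil m^{11/20}\rceil$. A bond with $\Delta_bV\ne0$ then has $m|p_b-\bar p_b|\sim m^{3/5}\gg k\gg\sqrt m$. By Eqs. (3) and (4), both errors tend to zero as $m\to\infty$. This holds for every $V\ne0$ and every nonconstant potential, and the rule needs no knowledge of $V$ or $W$.

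### B. Longer chains

System size can replace repetitions. Take the random model with $L=256$ and a single pair of preparations, with $t=2$, $m=165$ and $k=35$. This probes 32 disjoint bonds with 330 snapshots. For $G=[0.875,1.875]$ we have $\delta=0.333$, and the average of $\nu=(1-q)^{32}$ is at most $0.013$. Equation (6), with 32 replaced by 64, gives $e_0+e_1\le0.034$. The accuracy exceeds 98%.

**Four snapshots suffice.** *For either model, any $W>0$ and any $V\ne0$, there are $t,c>0$ and a rule using four snapshots at time $t$ such that $e_0+e_1\le e^{-cL}$ for all sufficiently large $L$.*

To prove this, use Eq. (7) to fix $t$ such that $|p_b-\bar p_b|\ge\delta_0=W|V|t^4/48$ whenever $|\Delta_b|\ge W/2$. Let $\ell$ be a large multiple of 16, and probe the bonds $\ell,2\ell,\dots,n\ell$, where $n=\lfloor L/\ell\rfloor$. Take two snapshots from $x^{(0)}$ and two from its complement. Let $\xi_j,\xi_j'$ and $\bar\xi_j,\bar\xi_j'$ indicate a change of the $j$th probed block in these snapshots, and set

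$$
T=\sum_{j=1}^n(\xi_j-\bar\xi_j)(\xi_j'-\bar\xi_j'),\qquad \langle T\rangle=\sum_{j=1}^n(p_{j\ell}-\bar p_{j\ell})^2 .
$$

For $V=0$ we have $\langle T\rangle=0$.

In the random model, each probed bond independently has $|\Delta_b|\ge W/2$ with probability $9/16$. By Hoeffding's inequality, at least half of them do so, except with probability $e^{-n/128}$. In the AA model the fraction of such bonds tends to more than $0.8$, uniformly in $\alpha$, by equidistribution. Outside the exceptional event, the interacting chain therefore has $\langle T\rangle\ge2n\theta$, with $\theta=\delta_0^2/4$.

We output MBL if $T\ge n\theta$. Appendix D shows that, for $\ell$ large enough and any potential bounded by $W$,

$$
\Pr\big(|T-\langle T\rangle|\ge n\theta\big)\le2e^{-n\theta^2/8}. \tag{8}
$$

This proves the claim.

## VI. What does the classifier detect?

The rule measures the interaction shift of a local resonance. In a single quench, the leading effect of this shift can be absorbed into the unknown $\Delta_b$. The complementary quench supplies a reference in the same potential. The two detunings have moduli $|\Delta_b-V|$ and $|\Delta_b+V|$, which agree when $V=0$. This is why one readout time is enough. The need for temporal information found in Ref. [6] is not intrinsic to the classification task.

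The rule performs less well in the AA model because resonant bonds are rarer there. The density of $|\Delta_b|$ near zero is about $0.34/W$, against $1/W$ for random fields.

Two limitations should be kept in mind. The rule certifies interactions, while localization is presupposed, as it is in the benchmark. Also, the rule needs its own preparations and does not reclassify existing Néel data.

## VII. Conclusion

Complementary domain walls allow an Anderson insulator to be told apart from an MBL chain by counting snapshots at one short time. At equal system size and data volume, the proved accuracies exceed the CNN results for both potentials. The margin over the best quoted figure of 83.9% is slight, but it is obtained at $t=2$. The larger gain is that the accuracy no longer saturates. On 16 sites it reaches 99% for random fields and 93% for the AA potential, and the error vanishes with either the number of snapshots or the system size. Our bounds assume the least favourable surroundings for each wall, and we do not claim that they are optimal.

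## Appendix

### A. Isolating a block

Let $\psi(s)$ be the evolved state. In a domain of eight sites, let $d_j$ be the projector onto site $j$ differing from its initial value, and put $\eta_j=\|d_j\psi\|$. Only hopping changes $\langle d_j\rangle$. The Cauchy–Schwarz inequality applied to the two currents gives

$$
\dot\eta_j\le\tfrac12(\eta_{j-1}+\eta_{j+1}),\qquad 1\le j\le8,
$$

with $\eta_0$ and $\eta_9$ replaced by 1. The sums of modified Bessel functions $I_j(s)+I_{9-j}(s)$ satisfy these relations with equality and dominate the initial and boundary data. Hence

$$
\eta_4,\eta_5\le\eta(s):=I_4(s)+I_5(s),\qquad \eta(s)\le\eta(t)(s/t)^4\quad(s\le t).
$$

Each boundary of $\Lambda_b$ lies between the fourth and fifth sites of a domain. The interaction across it equals $Vdd'$ plus on-site terms, where the prime marks the outer site. Write $H=H_\Lambda+H_{\rm out}+K$, where $K$ contains the hopping and the term $Vdd'$ at both boundaries. The same bound $\eta$ holds at the ends of the block evolved with $\pm H_\Lambda$.

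Let $|0\rangle$ be the initial state of the block, and set $E(u)=e^{iH_\Lambda u}|0\rangle\langle0|e^{-iH_\Lambda u}$. Then

$$
\frac{d}{ds}\langle\psi(s)|E(t-s)|\psi(s)\rangle=i\langle\psi(s)|[K,E(t-s)]|\psi(s)\rangle .
$$

Consider the boundary in the empty domain. The operator $E=E(t-s)$ commutes with $c'$, and $\|cE\|=\|dE\|\le\eta(t-s)$. Therefore

$$
|\langle c^\dagger c'E\rangle|\le\eta(s)^2,\qquad |\langle c'^\dagger cE\rangle|\le\eta(s)\eta(t-s),\qquad |\langle dd'E\rangle|\le\eta(s)^2\eta(t-s).
$$

The filled domain is treated in the same way with holes. Let $a(t)$ be the survival amplitude of $|0\rangle$ under $H_\Lambda$. Integrating over $s$ gives

$$
\big|p_b-(1-|a(t)|^2)\big|\le t\,\eta(t)^2\Big(\frac29+\frac1{315}+\frac{4|V|\eta(t)}{6435}\Big). \tag{9}
$$

This is $O(t^9)$ at short times. Since $\eta(2)<0.0606$, it is below $0.0017$ for $t=2$ and $|V|\le1$.

### B. Survival amplitude of a wall

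The state $|0\rangle=|11110000\rangle$ couples only to $|1\rangle=|11101000\rangle$. The latter couples to two further configurations, whose normalized superposition we call $|e\rangle$. After a shift of energy and a choice of signs,

$$
H_\Lambda|0\rangle=-\tfrac\omega2|0\rangle+\tfrac12|1\rangle,\qquad
H_\Lambda|1\rangle=\tfrac\omega2|1\rangle+\tfrac12|0\rangle+\tfrac1{\sqrt2}|e\rangle .
$$

The complementary wall has the same structure.

*Short times.* The second and fourth central moments of $H_\Lambda$ in $|0\rangle$ are $\frac14$ and $\frac14(\omega^2+\frac34)$. Hence

$$
1-|a|^2=\frac{t^2}4-\frac{(\omega^2+3/2)\,t^4}{48}+O(t^6).
$$

Together with Eq. (9), this proves Eq. (7).

*Equations of motion.* Write the state as $a|0\rangle-iy|1\rangle+\chi$, with $\chi$ orthogonal to both vectors, and put $z=-\sqrt2\langle e|\chi\rangle$. Then

$$
\dot a=\tfrac{i\omega}2a-\tfrac12y,\qquad \dot y=-\tfrac{i\omega}2y+\tfrac12a-\tfrac12z,\qquad \frac{d}{du}\|\chi\|^2=\mathrm{Re}(y\bar z).
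$$

For $z=0$ the solution is $y=\beta(u)=\sin(\Omega u/2)/\Omega$ and $a=a_0(u)=\cos(\Omega u/2)+i\omega\beta(u)$. Duhamel's formula gives

$$
a(2)-a_0(2)=\frac12\int_0^2\beta(2-u)z(u)\,du,\qquad |y(u)-\beta(u)|\le\frac12\int_0^u|z| . \tag{10}
$$

The couplings imply $|y|\le u/2$ and $|z|\le\sqrt2\|\chi\|\le\int_0^u|y|$. Thus $|y-\beta|\le u^3/24$.

*Bounding the effect of further hops.* Conservation of probability gives a stronger constraint on $z$:

$$
|z(u)|^2\le2\|\chi(u)\|^2=2\int_0^u\mathrm{Re}(y\bar z).
$$

Let $\Gamma(u)=(2-u)^2/u^2$ and $w=-\Gamma'=4(2-u)/u^3$. Multiplying by $w$ and integrating gives $\int w|z|^2\le2\int\Gamma\,\mathrm{Re}(y\bar z)$. Completing the square,

$$
\int_0^2w\,\Big|z-\frac{u(2-u)}4y\Big|^2du\le\frac14\|y\|_*^2,\qquad \|y\|_*^2=\int_0^2|y(u)|^2\frac{(2-u)^3}{u}\,du .
$$

The Cauchy–Schwarz inequality in Eq. (10) now yields

$$
\Big|a(2)-a_0(2)-\frac18\int_0^2\beta(2-u)\,y(u)\,u(2-u)\,du\Big|\le\frac18\|\beta\|_*\|y\|_* .
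$$

Replacing $y$ by $\beta$ changes the integral term by at most $1/315$. It changes the right side by at most $0.003321$, because $\|\beta\|_*^2\le0.4$ and $\|u^3/24\|_*^2=1/567$. These two errors sum to less than $0.0065$.

After the replacement, the integral term equals $C$. Expanding $\beta^2$ in powers of $u$ shows that $\frac18\|\beta\|_*^2=R-0.0065$. Hence

$$
r-R\le|a(2)|\le r+R . \tag{11}
$$

*Interpolation.* Vary $\omega$ by shifting the energy of $|0\rangle$ alone. Equation (11) remains valid for every $\omega$. Up to an overall phase of $a$, a derivative in $\omega$ inserts the projector $Q=1-|0\rangle\langle0|$ into the evolution. Since $\|Qe^{\pm iH_\Lambda u}|0\rangle\|\le u/2$, we get $|\partial_\omega a|\le t^3/24$ and $|\partial_\omega^2a|\le t^4/48$. At $t=2$ this gives $\big|\partial_\omega^2|a|^2\big|\le8/9$. Linear interpolation with step $1/8$ thus has error at most $1/576$. Adding the error (9) gives less than $0.0035$, which proves the bounds $P_\pm$.

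*Large detuning.* For $2.5\le|\omega|\le3.375$, Table II gives $p_b\le0.141$. For larger $|\omega|$ we have $|\beta(u)|\le\frac12\min(u,0.57)$. Inserting $|z(u)|\le\int_0^u(|\beta(v)|+v^3/24)\,dv$ into Eq. (10),

$$
|a(2)-a_0(2)|\le\frac{2^4-2(1.43)^4+(0.86)^4}{192}+\frac1{180}<0.0482 .
$$

In this range $|a_0(2)|^2=1-\sin^2\Omega/\Omega^2\ge1-0.0473$. Equation (9) then gives $p_b\le0.141$, completing the wall estimate.

### C. Counting statistics

Let $S$ be a sum of $n$ independent Bernoulli variables, with mean $n\rho$ and variance $\sigma^2$. For integers $0\le c\le n\rho-1$,

$$
\Pr(S\le c)\le\Pr\big(\mathrm{Bin}(n,\rho)\le c\big)\le\Phi\big(-2(n\rho-c-1)/\sqrt n\big). \tag{12}
$$

The first inequality is due to Hoeffding [12]. The second follows from the bound of Zubkov and Serov [13] and Pinsker's inequality. We also use $\Pr(S=j)\le0.469/\sigma$, valid for every $j$ [14].

Applying Eq. (12) to $S=X_b+m-Y_b$, with $n=2m$ and the counts exchanged if necessary, gives Eqs. (3) and (4).

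For monotonicity of $f$, consider the difference of two independent Bernoulli$(p)$ variables. It can be generated by taking a step of the $p=\frac12$ law with probability $4p(1-p)$, and zero otherwise. A sum of such steps is symmetric and unimodal, so a further step cannot decrease its tails. Thus $f$ increases with $p(1-p)$.

Now let $m=41$ and $k=10$, and let $P_-$ and $P_+$ be the interpolated entries of Table II, with difference $\delta$. By monotone coupling, the trigger probability is at least

$$
\Pr\big(\mathrm{Bin}(41,P_-)-\mathrm{Bin}(41,P_+)\ge10\big).
$$

For $\delta\ge10/41$, Eq. (12) bounds this below by

$$
\Pi(\delta)=\Pr\big(\mathrm{Bin}(82,\tfrac{1+\delta}2)\ge51\big).
$$

For $\delta<10/41$, raise $P_-$ until the difference reaches $10/41$. The derivative of the probability along this path is 41 times a point probability of a sum of 81 Bernoulli variables. Throughout, $P_-\in[0.25,0.75]$ and $P_+\in[0.1,0.5]$, so that sum has variance at least $11.19$. The derivative is therefore below 6. The lower bound extends to these $\delta$ as

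$$
\Pi(\delta)=\Pi(\tfrac{10}{41})-6\big(\tfrac{10}{41}-\delta\big),\qquad \Pi(\tfrac{10}{41})>0.548 .
$$

The extended function is concave. Indeed, above $10/41$ its derivative is proportional to $(1+\delta)^{50}(1-\delta)^{31}$, which decreases there, and the derivative starts below 6. Table II lists $\Pi(\delta)$ rounded down as $g$. Concavity makes its linear interpolation a lower bound as well.

### D. Concentration in long chains

Related concentration bounds for short-time states appear in Ref. [15]. We give a direct proof of Eq. (8).

Treat the four snapshots as one measurement on four independent copies of the ring. Write $T=\sum_jO_j$, with $\|O_j\|\le1$. Cut the ring midway between consecutive probed bonds, so that $H=H_c+\sum_jK_j$, where $K_j$ is the coupling across a cut. The operators $O_j(u)=e^{iH_cu}O_je^{-iH_cu}$ act on different cells and commute.

By the Lieb–Robinson bound for even fermionic operators [16], each $O_j(u)$ has a commutator of norm at most $\varepsilon$ with the two adjacent $K$'s. Here $\varepsilon\to0$ as $\ell\to\infty$, uniformly for $u\le t$ and $|h_i|\le W$.

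For $|\mu|\le1$, set $M(s)=\langle\psi(s)|Z^2|\psi(s)\rangle$, with $Z=\exp[\frac\mu2\sum_jO_j(t-s)]$. We have

$$
[K_j,Z^2]=Z\,(Z^{-1}K_jZ-ZK_jZ^{-1})\,Z .
$$

Only the two adjacent cells contribute to the bracket. Differentiating it in $\mu$ shows that its norm is at most $2e^2|\mu|\varepsilon$. Hence $\dot M\le2e^2|\mu|\varepsilon nM$.

Under $H_c$ the cells are independent, so Hoeffding's lemma gives $M(0)\le\exp(\mu\langle T\rangle_c+n\mu^2/2)$. The same interpolation applied to $T$ gives $|\langle T\rangle-\langle T\rangle_c|\le2\varepsilon nt$. Therefore

$$
\big\langle e^{\mu(T-\langle T\rangle)}\big\rangle\le\exp\big(n\mu^2/2+17|\mu|\varepsilon nt\big).
$$

Choose $\ell$ such that $17\varepsilon t\le\theta/2$. Markov's inequality with $\mu=\pm\theta/2$ proves Eq. (8).

### E. Performance for the AA model

For $1\le b\le15$,

$$
|\Delta_b|=A\,|\sin\pi x_b|,\qquad A=2W|\sin\pi\phi|\approx1.864\,W,\qquad x_b=\phi(2b+1)+\alpha/\pi\pmod1 .
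$$

The points $x_b$ form a rigid set, shifted uniformly around the circle. The density of $|\Delta_b|$ on $[0,A)$ is at least $2/(\pi A)$.

*With 328 snapshots.* We probe the bonds $1,2,3,4,9,10,11,12$, again with $m=41$ and $k=10$. Their points $x_b$ are at least $0.1114$ apart. For $W=6,7,8$, truncate $g$ at $\Delta=1.875,\ 2.25,\ 2.375$, respectively. Each truncated window lies within distance $0.0557$ of $x=0$, so at most one probed bond falls in it.

The truncated integrals of $g$ are at least $1.116,\ 1.348,\ 1.369$. The detection probability is at least $16\int g/(\pi A)$, which gives $0.508,\ 0.526,\ 0.467$. Thus $e_1\le0.500$.

The average over $W$ of $\Pr(|\Delta_b|\le2.5)=\frac2\pi\arcsin(2.5/A)$ is below $0.1245$. Hence

$$
e_0\le8\,(0.0028+0.0325\times0.1245)<0.055 .
$$

The accuracy is at least 72.2%.

*With more snapshots.* We use the parameters of Sec. IV C, and only $\nu$ changes. The points $x_1,\dots,x_{15}$ divide the circle into eleven gaps of length $0.055728$, two of length $0.068884$ and two of length $0.124612$, to six decimals.

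Put $u_\pm=\pi^{-1}\arcsin(\Delta_\pm/A)$. A bond lies in the window if its distance from $x=0$ belongs to $[u_-,u_+]$. Consider a gap of length $l$, which exceeds $2u_-$ in all our cases. The positions of the origin in this gap for which neither endpoint qualifies have measure

$$
2\min\big(u_-,(l-u_+)_+\big)+(l-2u_+)_+ .
$$

Summing over the gaps gives the following upper bounds on $\nu$.

| $G$ | $W=6$ | $W=7$ | $W=8$ | Mean |
|---|---|---|---|---|
| $[0.75,2]$ | .153 | .349 | .491 | .331 |
| $[0.5,2.375]$ | .061 | .108 | .238 | .136 |

Equation (6) gives accuracies of at least 82.2% and 93.0%. This completes Table I.
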